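# Incremental submodular maximization: an optimal algorithm and a ratio below 4/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every monotone submodular function has an ordering of its ground set in which each prefix is within a factor 1.3263 of the best set of the same size. The previous bound was 1.373. We also raise the lower bound from 1.25 to 1.2899. Finally, we reduce the problem exactly to a scheduling problem on pairs of numbers. This yields a deterministic algorithm whose competitive ratio is the best possible.

## 1. Introduction

Let $f:2^U\to\mathbb R_{\ge0}$ be monotone and submodular, let $n=|U|$, and let $\mathrm{OPT}(k)=\max_{|S|\le k}f(S)$. An ordering of $U$ with prefixes $S_1,\dots,S_n$ is *$\rho$-competitive* if $\mathrm{OPT}(k)\le\rho f(S_k)$ for all $1\le k\le n$. This is the model of Bernstein, Disser, Groß and Himburg [1]. Running time is not restricted.

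Let $\rho^*$ be the infimum of all $\rho$ such that every instance has a $\rho$-competitive ordering. It is the best competitive ratio of a deterministic algorithm.

**Previous results.** The greedy algorithm gives $\rho^*\le e/(e-1)$, by Nemhauser, Wolsey and Fisher [4]. Bienkowski, Blikstad, Byrka, Costa, Disser and Lutz [2] proved
$$1.25\le\rho^*\le1.3729 .$$
They also showed that their algorithm, Clever-Greedy, has ratio at least $1.3724$. We know of no later improvement of either bound on $\rho^*$.

**New results.** Throughout, put
$$K=4\sqrt2-5=0.65685\ldots,\qquad \kappa=\sqrt K=0.81046\ldots,$$
$$\alpha=\sqrt{1-K^2}=\sqrt{40\sqrt2-56}=0.75401\ldots$$

**Theorem 1.** Given any sets $X_1,\dots,X_n\subseteq U$ with $|X_k|\le k$, one can compute an ordering with $f(S_k)\ge\alpha f(X_k)$ for all $k$, using $O(n^2)$ value queries and arithmetic operations. In particular,
$$\rho^*\le1/\alpha<1.3263 .$$

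**Theorem 2.** The algorithm Best-Plan, defined in Section 2, has competitive ratio exactly $\rho^*$. Moreover, $\rho^*$ is unchanged if only weighted coverage functions are allowed.

**Theorem 3.** Let $\beta\approx0.77521$ be the root of $36\beta^3-20\beta^2-10\beta+3$ in $(0.7,0.8)$. There is a weighted coverage function on 14 elements for which no ordering has ratio below $1/\beta$. In particular,
$$\rho^*\ge1/\beta>1.2899 .$$

Theorems 1 and 3 close about 70% of the previous gap. Theorem 2 identifies an optimal algorithm, but we do not determine the numerical value of $\rho^*$. Section 7 shows that $\alpha$ is the exact limit of the method used for Theorem 1.

**Approach and credit.** Like Clever-Greedy, our algorithms add good sets in phases. Clever-Greedy chooses each phase to maximize its rate of gain. The algorithm of Theorem 1 instead aims at the future cardinality that *requires* the highest rate, and it may drop the preceding phase from its plan.

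Two ingredients come from [2]. One is linear interpolation within a phase (Lemma 4). The other is the family of box coverage functions, used there as hard instances for Clever-Greedy. We show that this family is a worst case for all algorithms. Choosing phases with a prescribed ratio in mind is similar in spirit to the continuous scaling algorithm of Disser, Klimm, Schewior and Weckbecker [3].

## 2. Profiles and plans

A *profile* $P$ is a list of *targets* $(s_1,v_1),\dots,(s_q,v_q)$. The sizes are integers $1\le s_1<\dots<s_q$. The values satisfy $0\le v_1\le\dots\le v_q$ and $v_q>0$.

A *plan* is a finite sequence of *phases* $(i,d)$, where $i$ is a target index and $d\in\{1,\dots,s_i\}$ is a duration. Its *length* is the sum of the durations. The plan is *complete* if $d=s_i$ in every phase.

The *curve* $A$ of a plan starts at $A(0)=0$. A phase $(i,d)$ starting at time $t$ sets
$$A(t+j)=\Big(1-\frac j{s_i}\Big)A(t)+\frac j{s_i}\max\{A(t),v_i\},\qquad 1\le j\le d. \tag{1}$$
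After the last phase, $A$ is constant. Thus $A$ is nondecreasing.

A plan is *$\gamma$-feasible* if $A(s_i)\ge\gamma v_i$ for all $i$. Let $\gamma(P)$ be the largest $\gamma$ for which a $\gamma$-feasible plan exists. The maximum exists because only the first $s_q$ steps matter.

**Lemma 4** (cf. [2]). Suppose that $|X_i|\le s_i$ and $f(X_i)\ge v_i$ for each $i$. Then every plan yields an ordering with $f(S_k)\ge A(k)$ for all $k\le n$.

*Proof.* In each step of a phase $(i,d)$, add an unused element of $X_i$ with the largest marginal value. If none is left, stay idle.

Let $S$ be the set at the start of the phase. If the phase ran for $s_i$ steps, its gains would be nonincreasing, by submodularity, and would sum to $f(S\cup X_i)-f(S)$. So after $j$ steps the value is at least
$$(1-j/s_i)f(S)+(j/s_i)f(S\cup X_i).$$
By monotonicity and induction over the phases, the value after $k$ steps is at least $A(k)$. Finally, delete the idle steps and append all unused elements. This can only increase the value at each time. ∎

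**Algorithm Best-Plan.** If $f\equiv0$, return any ordering. Otherwise:

1. Form the profile $P_f=((k,\mathrm{OPT}(k)))_{k=1}^n$.
2. Find a $\gamma(P_f)$-feasible plan by finite search.
3. Apply Lemma 4 with optimal sets $X_k$.

## 3. Proof of Theorem 1

**Proposition 5.** Every profile has a complete $\alpha$-feasible plan. It can be found with $O(q^2)$ arithmetic operations.

To deduce Theorem 1, replace each $X_k$ by the best of $X_1,\dots,X_k$. If all their values are zero, any ordering works. Otherwise apply Proposition 5 and Lemma 4 to the profile $((k,f(X_k)))_{k=1}^n$. Each added element costs $O(n)$ queries.

The proof of Proposition 5 uses two inequalities, which are proved in Section 4. In both, $0<w<\alpha$ and $C=\sqrt{1-w^2}$.

**Lemma 6.** If $0\le c\le\kappa w/C$, then $c<1$ and
$$\text{(a)}\quad c(1-w)\le\min\{w,\,1-\alpha\},\qquad\qquad \text{(b)}\quad(\alpha-w)\frac{1+c}{1-c}\le\kappa C .$$

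**Lemma 7.** Let $0\le u<w$, and suppose that
$$x\le u,\qquad y\le\kappa\sqrt{w^2-u^2},\qquad z\ge\kappa\sqrt{1-u^2},\qquad z\ge2x+\alpha-u .$$
Then
$$z-x-y\ge\frac{\alpha-w}{\kappa C}\,z .$$

*Proof of Proposition 5.* Call a pair $(t,u)$ *reachable* if some complete plan of length $t$ has $A(t)=u$ and satisfies $A(s_i)\ge\alpha v_i$ whenever $s_i\le t$. The empty plan reaches $(0,0)$.

Call a slope $\sigma>0$ *safe* at $(t,u)$ if
$$\alpha v_i\le u+\sigma(s_i-t)\qquad\text{whenever }s_i>t .$$
We use the following extension rule.

> **(E)** Suppose $(t,u)$ is reachable, $\sigma$ is safe at $(t,u)$, and a target $(s,v)$ satisfies $v\ge u+\sigma s$. Then $(t+s,v)$ is reachable.

To see this, append a full phase for $(s,v)$. Its slope $(v-u)/s$ is at least $\sigma$, so all constraints during the phase hold.

A *configuration* is a tuple $(t,u,\sigma;T,v)$ such that:

- $(t,u)$ and $(T,v)$ are reachable, with $t\le T$ and $u<v$;
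- $\sigma$ is safe at $(t,u)$;
- the following invariant holds:
$$\sigma t\le u,\qquad \sigma T\le\kappa\sqrt{v^2-u^2}. \tag{2}$$

The plan reaching $(T,v)$ need not extend the plan reaching $(t,u)$.

**Start.** Let $(s,v)$ be a target maximizing $v/s$, and put $\sigma=\alpha v/s$. This slope is safe at $(0,0)$, and (E) shows that $(s,v)$ is reachable. Since $\alpha<\kappa$, the tuple $(0,0,\sigma;s,v)$ is a configuration.

**Step.** Let $(t,u,\sigma;T,v)$ be a configuration. If $\alpha v_i\le v$ whenever $s_i>T$, then the plan reaching $(T,v)$ is $\alpha$-feasible and we stop. Otherwise let
$$\sigma'=\max_{i:\,s_i>T}\frac{\alpha v_i-v}{s_i-T}>0,$$
and let $(s',v')$ be a target attaining the maximum. Then $\sigma'$ is safe at $(T,v)$, and $v<\alpha v'$. We construct a configuration whose last entry is $v'$.

Scale all values and slopes so that $v'=1$, and write $w$ for the scaled value of $v$. Then
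$$0\le u<w<\alpha,\qquad \sigma'=\frac{\alpha-w}{s'-T}.$$
Put $C=\sqrt{1-w^2}$. There are three cases.

*Case 1: $u+\sigma s'>1$.* Put $c=T/s'$. By (2),
$$c\le\frac{\sigma T}{1-u}\le\frac{\kappa\sqrt{w^2-u^2}}{1-u}\le\frac{\kappa w}{C}.$$
The last step follows from the identity
$$w^2(1-u)^2-(w^2-u^2)(1-w^2)=(w^2-u)^2 .$$
So Lemma 6 applies. The bound $c(1-w)\le1-\alpha$ is equivalent to
$$\sigma's'=\frac{\alpha-w}{1-c}\le1-w .$$
By (E) at $(T,w)$, the pair $(T+s',1)$ is reachable. Lemma 6 also gives
$$\sigma'T=c\,\sigma's'\le c(1-w)\le w,\qquad \sigma'(T+s')=(\alpha-w)\frac{1+c}{1-c}\le\kappa C .$$
Hence $(T,w,\sigma';T+s',1)$ is a configuration.

In the remaining two cases, $u+\sigma s'\le1$. Put $T'=t+s'$, so that $T'>T$. By (E) at $(t,u)$, the pair $(T',1)$ is reachable.

*Case 2: $\sigma T'\le\kappa\sqrt{1-u^2}$.* Then $(t,u,\sigma;T',1)$ is a configuration.

*Case 3: $\sigma T'>\kappa\sqrt{1-u^2}$.* Put $x=\sigma t$, $y=\sigma T$ and $z=\sigma T'$. Since $s'>t$ and $\sigma$ is safe at $(t,u)$,
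$$\alpha\le u+\sigma(s'-t)=u+z-2x .$$
Together with (2), this verifies the hypotheses of Lemma 7. As $z-x-y=\sigma(s'-T)$, the lemma gives
$$\sigma'T'=\frac{(\alpha-w)z}{z-x-y}\le\kappa C .$$
Moreover,
$$\frac{T}{T'}=\frac yz\le\sqrt{\frac{w^2-u^2}{1-u^2}}\le w,$$
so $\sigma'T\le w\kappa C\le w$. Hence $(T,w,\sigma';T',1)$ is a configuration.

**Termination.** In the original scale, the last entry of the configuration is always a target value, and it strictly increases in each step. So the process stops within $q$ steps. Each step takes $O(q)$ operations, including the update of the two stored plans. ∎

## 4. The two inequalities

*Proof of Lemma 6.* Put $b=\kappa w/C$. Since $w<\alpha$, we have $C>K$, and so $b<\alpha/\kappa<1$. Both left-hand sides increase with $c$, so it suffices to treat $c=b$.

(a) We have
$$b(1-w)=\kappa w\sqrt{\frac{1-w}{1+w}}\le w .$$
On $(0,1)$, the function $w^2(1-w)/(1+w)$ has logarithmic derivative $2/w-2/(1-w^2)$. It is therefore largest at $w=(\sqrt5-1)/2$, where it equals $(5\sqrt5-11)/2<1/11$. Thus
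$$b(1-w)<\sqrt{K/11}<0.245<1-\alpha .$$

(b) We have $\kappa/C=\sqrt{K+b^2}$, so $\kappa(\alpha-w)/C=\alpha\sqrt{K+b^2}-b$. The claim is therefore equivalent to
$$\alpha(1+b)\sqrt{K+b^2}\le b(1+b)+K(1-b).$$
Both sides are positive. Using $\alpha^2=1-K^2$, the square of the right side minus the square of the left side equals
$$K\big[Kb^4+(2K-2)b^3+(K^2+2K-1)b^2+(2K^2-2K)b+K^2+K-1\big].$$
For $K=4\sqrt2-5$, this factors as
$$K\,(b+1-\sqrt2)^2\,\big[Kb^2-(10\sqrt2-14)b+9-6\sqrt2\big].$$
The last factor is positive on $[0,1]$, because $10\sqrt2-14<0.15$ and $9-6\sqrt2>0.5$. ∎

*Proof of Lemma 7.* Put
$$h=\sqrt{w^2-u^2},\qquad G=\frac{\alpha-w}{\kappa C},\qquad R=\sqrt{K+G^2},\qquad J=1+KG^2 .$$
We have $0<G<1$, since $\alpha-w\le\alpha(1-w)<\kappa C$. We must show that
$$D:=(1-G)z-x-y\ge0 .$$

From $K^2=1-\alpha^2$ and the definition of $G$, we get
$$R=\frac{1-\alpha w}{\kappa C},\qquad J=\frac{1+\alpha^2-2\alpha w}{C^2}.$$
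Substitution then gives
$$wJ=\alpha-KGR,\qquad \kappa CJ=K(\alpha G+R). \tag{3}$$

*Case $G\ge1/2$.* Use $z\ge2x+\alpha-u$ and $y\le\kappa h$, then $x\le u$, and then Cauchy–Schwarz with $u^2+h^2=w^2$:
$$\begin{aligned}D&\ge(1-G)(\alpha-u)-(2G-1)x-\kappa h\\&\ge\alpha(1-G)-(Gu+\kappa h)\\&\ge\alpha(1-G)-wR .\end{aligned}$$
By (3) and $R\le(1+R^2)/2$,
$$\begin{aligned}\frac{JD}\alpha&\ge(1-G)(1+KG^2)-R+\frac K\alpha G(K+G^2)\\
&\ge\frac{1-K}2-\Big(1-\frac{K^2}\alpha\Big)G+\Big(K-\frac12\Big)G^2+K\Big(\frac1\alpha-1\Big)G^3\\
&\ge0.17-0.43G+0.15G^2+0.21G^3\\
&\ge0.17-0.4825G+0.36G^2 .\end{aligned}$$
The last step uses $G(G-\frac12)^2\ge0$. The final quadratic is positive because $0.4825^2<4\cdot0.17\cdot0.36$.

*Case $G<1/2$.* By Cauchy–Schwarz,
$$z\ge\kappa\sqrt{C^2+h^2}\ge\kappa(0.8C+0.6h).$$
Hence, using Cauchy–Schwarz again in the last line,
$$\begin{aligned}2D&=(1-2G)z+(z-2x)-2y\\
&\ge\alpha+0.8(1-2G)\kappa C-u-(1.4+1.2G)\kappa h\\
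&\ge\alpha+0.8(1-2G)\kappa C-w\sqrt{1+K(1.4+1.2G)^2}.\end{aligned}$$
The square root is convex in $G$. It is at most $1.513+0.785G$ at $G=0$ and at $G=1/2$, and therefore on all of $[0,1/2]$.

Since $0.96^2+0.28^2=1$, we also have $R\ge0.96\kappa+0.28G\ge0.778+0.28G$. With (3), this gives
$$\begin{aligned}\alpha J&\ge0.754+0.495G^2,\\ 0.8\,\kappa CJ&\ge0.525\,(0.778+1.034G),\\ wJ&\le0.7541-0.511G-0.183G^2 .\end{aligned}$$
Therefore
$$\begin{aligned}2JD&\ge0.754+0.495G^2+0.525(1-2G)(0.778+1.034G)\\
&\qquad-(0.7541-0.511G-0.183G^2)(1.513+0.785G)\\
&\ge0.021-0.093G+0.087G^2+0.14G^3\\
&\ge0.021-0.1056G+0.171G^2 .\end{aligned}$$
The second step expands the products and rounds each coefficient down. The third uses $G(G-0.3)^2\ge0$. The final quadratic is positive because $0.1056^2<4\cdot0.021\cdot0.171$. ∎

This completes the proof of Theorem 1.

## 5. Proof of Theorem 2

We prove a converse to Lemma 4. Fix a profile $P$, and put $v_0=0$ and $\Delta_l=v_l-v_{l-1}\ge0$.

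Let $U$ be the disjoint union of groups $U_1,\dots,U_q$ with $|U_i|=s_i$. The *state* of $S\subseteq U$ is the vector $y$ with $y_i=1-|S\cap U_i|/s_i$. Define
$$f_P(S)=F(y)=\sum_{l=1}^q\Delta_l\Big(1-\prod_{r\ge l}y_r\Big).$$

This is the box function of [2], with no density condition on its parameters. It is a weighted coverage function. Take points $(l,\omega)$ with $1\le l\le q$ and $\omega\in U_1\times\dots\times U_q$, each of weight $\Delta_l/(s_1\cdots s_q)$. An element $e\in U_r$ covers $(l,\omega)$ when $r\ge l$ and $\omega_r=e$.

Since $f_P(U_i)=v_i$, we have $\mathrm{OPT}(s_i)\ge v_i$.

**Lemma 8.** For every ordering of $U$ there is a plan for $P$, with strictly increasing target indices, such that $A(k)\ge f_P(S_k)$ for all $k\le|U|$.

*Proof.* In state $y$, a new element of $U_i$ has marginal value
$$m_i(y)=\frac{H_i}{s_i}\prod_{r>i}y_r,\qquad\text{where }H_i=\sum_{l\le i}\Delta_l\prod_{l\le r<i}y_r .$$
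This does not depend on $y_i$. If $i<j$ and $m_i(y)>0$, then
$$\frac{m_j(y)}{m_i(y)}=\frac{s_i}{s_jy_j}\left(y_i+\sum_{i<l\le j}\frac{\Delta_l}{H_i\prod_{i<r<l}y_r}\right).$$
The right side is nonincreasing in every coordinate other than $y_i$. Hence, for $i<j$,
$$m_j(y)\ge m_i(y),\quad y'\le y,\quad y'_i=y_i\quad\Longrightarrow\quad m_j(y')\ge m_i(y'). \tag{4}$$
(If $m_i(y')=0$, the conclusion is trivial. Otherwise both ratios are defined.)

Write an ordering as a word of group indices. Consider the words all of whose prefix values are at least those of the given ordering. Among them, choose one with the largest sum of prefix values. Break ties by taking the lexicographically largest word.

The marginal values along this word are nonincreasing. Otherwise, by submodularity, an adjacent swap would raise one prefix value and preserve all others.

Suppose the word has a *descent*: a letter $j$ at position $p$ followed by a letter $i<j$. We claim that $j$ does not occur after position $p$.

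Let $y$ be the state before position $p$. Then $m_j(y)\ge m_i(y)$, since otherwise swapping the two letters would improve the word. Suppose that $j$ occurs again. Rearrange the letters $i$ and $j$ after position $p$ so that all these $j$'s precede all these $i$'s, leaving the other letters in place. The new word is lexicographically larger. Compare the old and new prefixes of any length $k>p$.

- Suppose the new prefix contains all of $U_j$. Then its value does not depend on its number of letters $i$. Its counts outside $\{i,j\}$ are unchanged, so by monotonicity its value is at least the old value.
- Otherwise, all $d$ letters $i$ in positions $p+1,\dots,k$ have become $j$. Let $y'$ be the state of the old prefix with these $d$ letters deleted. Then $y'\le y$ and $y'_i=y_i$. The old value is $F(y')+d\,m_i(y')$ and the new value is $F(y')+d\,m_j(y')$. By (4), the value has not decreased.

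This contradicts the choice of the word and proves the claim.

Thus at a descent the group $U_j$ is exhausted, so the following letter $i<j$ has marginal value zero. All later marginal values are then zero as well. We may therefore cut the word between the two letters of its first descent, if it has one, and keep the value constant afterwards.

What remains is a sequence of blocks with increasing indices. At the start of the block of $i$, we have $y_r=1$ for all $r\ge i$, so the current value is $a=v_i-H_i\le v_i$. Each element of the block adds $H_i/s_i=(v_i-a)/s_i$. This is exactly rule (1), so the blocks form the required plan. ∎

*Proof of Theorem 2.* Put $r=\sup_P1/\gamma(P)$. By Lemma 4, Best-Plan is $r$-competitive, so $\rho^*\le r$.

Conversely, fix $P$ and any ordering for $f_P$. Let $A$ be the curve from Lemma 8. By the definition of $\gamma(P)$, some $i$ with $v_i>0$ satisfies
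$$f_P(S_{s_i})\le A(s_i)\le\gamma(P)\,v_i\le\gamma(P)\,\mathrm{OPT}(s_i).$$
So no ratio below $r$ can be guaranteed, even for weighted coverage functions. Hence
$$\rho^*=\sup_P\frac1{\gamma(P)},$$
and Best-Plan attains this ratio. ∎

**Remark.** Once the optimal sets are known, the search in Best-Plan can be done efficiently to any accuracy. Fix $\gamma$. The right side of (1) is nondecreasing in $A(t)$. So for each $t\le n$ it suffices to store the largest $A(t)$ over plans of length $t$ that meet all constraints up to time $t$. This dynamic program decides $\gamma$-feasibility in polynomial time. Bisection on $\gamma$ gives ratio $\rho^*+\varepsilon$ with $\mathrm{poly}(n,\log(1/\varepsilon))$ operations.

## 6. Proof of Theorem 3

The cubic is increasing on $(0.7,0.8)$ and changes sign between $0.7752$ and $0.77522$. So $\beta$ lies between these two numbers. Take the profile $P$ with
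$$(s_1,s_2,s_3)=(1,4,9),\qquad(v_1,v_2,v_3)=(1,\ 4\beta,\ 12\beta^2-2).$$
The ground set of $f_P$ has 14 elements. We have
$$v_2<3.1009,\qquad 5.2112<v_3<5.2117,\qquad \beta v_2>2.4037,\qquad\beta v_3>4.0397 .$$

By Lemma 8, it suffices to show that every plan with increasing indices has $A(s_i)\le\beta v_i$ for some $i$. We may assume that the plan ends with the phase $(3,9)$, since appending or lengthening this phase only raises the curve.

If the plan omits target 1, then $A(1)\le\max\{v_2/4,\,v_3/9\}=\beta v_1$.

Otherwise the plan spends one step on target 1 and $d\in\{0,\dots,4\}$ steps on target 2, and then turns to target 3. With $a=1+d(v_2-1)/4$,
$$A(k)=a+\frac{k-1-d}{9}(v_3-a)\qquad\text{for }1+d\le k\le9 .$$
The five possibilities are as follows.

| $d$ | $k$ | $A(k)$ | comparison |
|---|---|---|---|
| 0 | 4 | $(2+v_3)/3$ | $=\beta v_2$ |
| 1 | 4 | $(21+7v_2+8v_3)/36$ | $<2.35<\beta v_2$ |
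| 2 | 4 | $(4+4v_2+v_3)/9$ | $<2.402<\beta v_2$ |
| 3 | 9 | $(1+3v_2+5v_3)/9$ | $=\beta v_3$ |
| 4 | 9 | $(5v_2+4v_3)/9$ | $<4.0391<\beta v_3$ |

The equality for $d=3$ holds because
$$9\beta v_3-(1+3v_2+5v_3)=3(36\beta^3-20\beta^2-10\beta+3)=0 .$$
So every ordering has $f_P(S_k)\le\beta\,\mathrm{OPT}(k)$ for some $k\in\{1,4,9\}$. ∎

## 7. The limit of complete plans

The constant in Proposition 5 cannot be improved. A better bound on $\gamma(P)$ for all profiles must therefore use phases that stop early.

**Proposition 9.** For every $\gamma>\alpha$, some profile has no complete $\gamma$-feasible plan.

*Proof.* At $w=\alpha/(1+K)=0.455\ldots$, we have
$$\frac{w(\alpha-w)}{1-w^2}=\frac{1-K}2=3-2\sqrt2 .$$
So we can choose rationals $b\in(\alpha,\min\{\gamma,0.755\})$ and $w\in(0.45,0.46)$ with
$$3-2\sqrt2<\lambda:=\frac{w(b-w)}{1-w^2}<0.18 .$$

Put $v_0=0$, $v_j=w^{-j}$ for $j\ge1$, and $s_1=1$. Write $T_j=s_1+\dots+s_j$, with $T_0=0$, and $c_j=T_{j-1}/s_j$. As long as $c_j\le0.46$, define $s_{j+1}$ by
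$$v_{j-1}+(s_j-T_{j-1})\frac{v_{j+1}-v_{j-1}}{s_{j+1}}=b\,v_j. \tag{5}$$
Then $s_2=1/(bw)$ and $c_2=bw<0.46$. For $j\ge2$,
$$\frac{s_{j+1}}{s_j}=\frac{1-c_j}\lambda>3,\qquad c_{j+1}=\lambda\,\frac{1+c_j}{1-c_j}.$$
Since $c(1-c)/(1+c)\le3-2\sqrt2$ on $[0,1]$, we get $c_{j+1}/c_j\ge\lambda/(3-2\sqrt2)>1$. The construction therefore stops at some $q$ with
$$0.46<c_q<0.18\cdot\frac{1.46}{0.54}<1 .$$
All sizes are rational. Multiply them by a common denominator, which preserves (5) and every $c_j$.

Consider a complete plan for this profile. Deleting phases that gain nothing only raises the curve, so assume that its indices increase.

If the plan uses all targets, then
$$A(s_q)/v_q=1-c_q(1-w)<1-0.46\cdot0.54<\alpha<\gamma .$$

Otherwise let $j$ be the first omitted target. If no later target is used, then $A(s_j)=v_{j-1}<b\,v_j$. If the next target used is $l>j$, then at time $s_j$ the plan is in a phase that started at $(T_{j-1},v_{j-1})$ and has slope $(v_l-v_{j-1})/s_l$.

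This slope is largest for $l=j+1$. Indeed, increasing $l$ by one multiplies the denominator by more than 3, and the numerator by at most $(w^{-3}-1)/(w^{-2}-1)<3$. So (5) gives $A(s_j)\le b\,v_j<\gamma v_j$. ∎

It remains open where $\rho^*$ lies in $[1/\beta,\,1/\alpha]\subset(1.2899,\,1.3263)$. By Theorem 2, this is now a question about profiles and plans alone.

## References

[1] A. Bernstein, Y. Disser, M. Groß and S. Himburg. General bounds for incremental maximization. *Mathematical Programming* 191 (2022), 953–979.

[2] M. Bienkowski, J. Blikstad, J. Byrka, M. Costa, Y. Disser and A. Lutz. Incremental submodular maximization: better than greedy. *ESA 2026*, LIPIcs 388, 134:1–134:23. arXiv:2606.28558.

[3] Y. Disser, M. Klimm, K. Schewior and D. Weckbecker. Incremental maximization via continuization. *ICALP 2023*. arXiv:2305.01310.

[4] G. L. Nemhauser, L. A. Wolsey and M. L. Fisher. An analysis of approximations for maximizing submodular set functions I. *Mathematical Programming* 14 (1978), 265–294.
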